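\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathring{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{Global solvability of fragmentation--coagulation equations with mass-dependent advection and diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the continuous fragmentation--coagulation equation in $\R^N$, $N\geq2$, for clusters that are carried by a bounded incompressible flow, settle with speed $m^\alpha$ and diffuse. Both the flow and the diffusivity may depend on the cluster mass $m$, and the diffusivity has a positive limit as $m\to\infty$. The fragmentation rate grows like $m^\gamma$, and the coagulation kernel has the standard monotonicity property and grows with exponent $\lambda$. We prove that if $\lambda<1+\max\{\alpha,\gamma-\alpha\}$, then sufficiently fast decaying data of any size give rise to a unique global classical solution, which conserves mass. For kernels of sum type with $\lambda>1+\max\{\alpha,\gamma\}$ there is no nontrivial solution in the same class, so the exponent is optimal whenever $\gamma\leq\alpha$ or $\alpha=0$. The result covers the three-dimensional general dynamic equation of aerosol and cloud physics, with simultaneous Brownian, shear and gravitational coagulation, in an arbitrary bounded wind.
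\end{abstract}

\section{Introduction}
\subsection{Fragmentation and coagulation in a moving medium}
Droplets in a cloud, flocs in a settling tank and particles of marine snow merge and break up while the surrounding fluid moves them about. Their motion depends on their size, since heavy clusters fall faster and diffuse more slowly than light ones. The balance law that combines these effects is known in aerosol science as the general dynamic equation, \cite{Fr}.

Much is known about its spatially homogeneous version, \cite{BLL}. Roughly speaking, if the coagulation kernel grows with exponent $\lambda$ and the fragmentation rate with exponent $\gamma$, then mass is conserved for $\lambda<1+\gamma$, while for larger $\lambda$ it can escape to clusters of infinite size, \cite{ELMP}. Kernels of sum type with $\lambda>1$ produce this loss, called gelation, instantaneously when there is no fragmentation, \cite{CdC,vD}. The kernel describing collisions of falling drops is of this kind, with $\lambda=4/3$, see \cite{CNV,HNS}. Hence, spatial motion has two opposite effects. It may prevent gelation by removing large clusters from the cloud. On the other hand, as soon as it depends on the mass, the local mass density no longer obeys a maximum principle, and the basic estimate of the homogeneous theory is lost.

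\subsection{The model}
Let $u(t,x,m)$ be the density of clusters of mass $m\in\R_+=[0,\infty)$ at the point $x=(y,z)\in\R^{N-1}\times\R$, and let $e$ be the unit vector of the $z$-axis, which points downwards. We consider
\begin{subequations}\label{eq}
\begin{align}
\mc D_mu:=\p_tu+\omega(t,x,m)\cdot\nabla u-d(m)\Delta u&=\mc Fu+\mc Cu,\qquad t>0,\label{eqa}\\
u(0,x,m)&=\mr u(x,m),
\end{align}
\end{subequations}
where $\omega=m^\alpha e+w(t,x,m)$ is the sum of a settling velocity and a bounded divergence-free field. With $t$ and $x$ suppressed, the fragmentation and coagulation operators are
\begin{align*}
\mc Fu(m)&=-a(m)u(m)+\int_m^\infty a(s)b(m,s)u(s)\,ds,\\
\mc Cu(m)&=\int_0^{m/2}k(m-s,s)u(m-s)u(s)\,ds-\Lambda_u(m)u(m),\qquad \Lambda_u(m):=\int_0^\infty k(m,s)u(s)\,ds.
\end{align*}
Here $a$ is the fragmentation rate, $b(\cdot,s)$ is the distribution of the fragments of a cluster of mass $s$, and $k$ is the symmetric coagulation kernel.

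Our starting point is the paper \cite{BM} by Banasiak and Majozi. They developed a semigroup theory for the linear part of such problems and obtained local classical solutions for unbounded $k$, provided that the transport is independent of $m$ or the fragmentation gain term is absent. They left open both the global solvability and the case of mass-dependent transport in the full equation.

The available global results mostly concern diffusion without advection. For bounded kernels, classical solutions are global in one dimension, for mass-independent diffusion or, without fragmentation, for small data, \cite{Am,AW}. Weak solutions were constructed in \cite{LM}. Moment bounds for at most linearly growing kernels were obtained in \cite{HR,Re} by heat kernel comparisons and in \cite{BDF,CDF} by duality; see also \cite{Bou} for the discrete model in low dimensions. Breden \cite{Br} treated discrete superlinear kernels dominated by fragmentation for $N\leq2$, and Shindin \cite{Sh} obtained global classical solutions with vanishing diffusion for a range of sublinear power rates. For advection, the earlier theory, e.g., \cite{Du} and the works surveyed in \cite[Section 1]{CNV}, does not provide mass-conserving solutions for superlinear kernels of sum type. The closest result to ours is due to Cristian, Niethammer and Vel\'azquez \cite{CNV}. For $N=1$, $w=0$, $d=0$, $a=0$ and $0<\alpha<1$, they proved that such solutions exist for a short time if $\lambda<1+\alpha$. The question of global existence for that model motivates \cite{CV}.

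In this paper, we prove that \eqref{eq} is globally well posed in every dimension $N\geq2$, for data of arbitrary size, if
\begin{equation}\label{range}
\lambda<1+\max\{\alpha,\gamma-\alpha\},
\end{equation}
and the diffusivity stays away from zero, see Theorem \ref{MT}. For bounded velocities, $\alpha=0$, this is the whole range $\lambda<1+\gamma$ of the homogeneous theory. With settling, it contains kernels for which the homogeneous problem has no mass-conserving solution, among them the gravitational one. We know of no earlier result on classical solutions, even local in time, for this combination of mechanisms. Theorem \ref{NE} shows that \eqref{range} is optimal, up to the endpoint, if $\gamma\leq\alpha$ or $\alpha=0$.

The proof follows a simple picture. A large cluster that sweeps up smaller ones changes its mass by a relative amount of the order of $m^{\lambda-1-\alpha}$ times the mass per unit area through which it has fallen. We therefore estimate first the mass contained in vertical columns, on which settling has no effect. For this we adapt the duality argument of \cite{BDF}, see also \cite{Pi}. Then we construct a potential that records the mass overtaken by a falling cluster. Its leading term, the mass of smaller clusters lying below a given point, is a relative of Bony's functional \cite{Bo} for one-dimensional kinetic models. In several dimensions, wind shear and unequal diffusivities exchange mass between columns and destroy the monotonicity of this term. The main new step is to correct it in such a way that the result remains Lipschitz continuous in $\log m$, although the settling speed is unbounded. The potential is then inserted into a supersolution. The use of the monotonicity of $k$ to obtain pointwise bounds comes from \cite{CNV,LM}.

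Section \ref{sec2} contains the assumptions, the parabolic tools and a truncated problem. In Section \ref{sec3}, we derive estimates that are independent of the truncation. Section \ref{sec4} is devoted to the proofs of the two theorems and to applications.

\section{Mathematical preliminaries}\label{sec2}
\subsection{Spaces and assumptions}
We write $\br m=1+m$, $\bar m=\max\{1,m\}$ and
$$
\|f\|_p=\sup_{x\in\R^N,\,m\geq0}\br m^p|f(x,m)|.
$$
Lebesgue norms are always denoted by $\|\cdot\|_{L^r}$. A \emph{classical solution of order $p$} on $[0,T]$ is a nonnegative continuous function $u$ on $[0,T]\times\R^N\times\R_+$ such that $\sup_{t\leq T}\|u(t)\|_p<\infty$, $u(\cdot,\cdot,m)\in C^{1,2}((0,T]\times\R^N)$ for each $m$, and \eqref{eq} holds pointwise.

Throughout the paper, $N\geq2$, and the following conditions hold with some $\alpha,\gamma,\lambda\geq0$ and $C_0\geq1$.
\begin{description}
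\item[(A1)] $\omega=m^\alpha e+w$, where $w$ is continuous and $|w|\leq C_0$. For each $m$, $w$ is locally Lipschitz in $(t,x)$ and divergence-free in $x$.
\item[(A2)] $d\in C^1(\R_+)$, $C_0^{-1}\leq d\leq C_0$, $\br m|d'(m)|\leq C_0$, and $d(m)$ has a limit as $m\to\infty$.
\item[(A3)] $a$ and $b$ are nonnegative, $a$ is continuous, $a(s)b(m,s)$ is continuous on $\{0\leq m\leq s,\ s>0\}$, $\int_0^smb(m,s)\,dm=s$, and
\begin{equation}\label{frag}
C_0^{-1}\br m^\gamma\leq1+a(m)\leq C_0\br m^\gamma,\qquad a(s)b(m,s)\leq C_0\br m^{\gamma-2}\br s.
\end{equation}
\item[(A4)] $k$ is continuous and symmetric, $0\leq k(m,s)\leq C_0\br{m+s}^\lambda$, and
\begin{equation}\label{mono}
k(m-s,s)\leq k(m,s),\qquad 0\leq s\leq m/2.
\end{equation}
\end{description}
Pure coagulation is included, with $a=0$ and $\gamma=0$. The second bound in \eqref{frag} is a quantitative form of a condition used in \cite{Br}, and \eqref{mono} is the Galkin--Tupchiev condition, also assumed in \cite{CNV,LM}. It implies that for $u\geq0$,
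\begin{equation}\label{Cineq}
\mc Cu(m)\leq\int_0^{m/2}k(m,s)u(s)\big(u(m-s)-u(m)\big)\,ds.
\end{equation}
Except in Subsection \ref{secNE}, the initial datum is a continuous function satisfying
\begin{equation}\label{data}
0\leq\mr u(x,m)\leq K_0\br m^{-p}(1+|x|^2)^{-\frac{N+1}2}
\end{equation}
for some $p\geq2\alpha+3$ and an arbitrary $K_0$.

\subsection{Parabolic estimates}
Functions of $(t,x)$ are extended by zero to $t<0$, $*$ is the convolution in $(t,x)$, and $\delta_0$ is the Dirac measure at $t=0$. The fundamental solution of $\p_t+V\p_z-D\Delta+\mu$ is
$$
E_{V,D,\mu}(t,x)=e^{-\mu t}(4\pi Dt)^{-\frac N2}\exp\left(-\frac{|x-Vte|^2}{4Dt}\right),\qquad t>0.
$$
For $D$ in a compact subset of $(0,\infty)$, $E=E_{V,D,\mu}$ satisfies
\begin{equation}\label{gauss}
\p_VE=-t\p_zE,\qquad\p_DE=t\Delta E,\qquad|\nabla^jE|\leq C_jt^{-\frac j2}E_{V,2D,\mu},\quad j\geq0.
\end{equation}
We use two classical facts, see \cite{LSU,Lie}. The first one is maximal regularity: for $1<r<\infty$, $C_0^{-1}\leq D\leq C_0$ and $\mu\geq1$,
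\begin{equation}\label{maxreg}
\|\Delta E_{0,D,\mu}*f\|_{L^r}\leq K_r\|f\|_{L^r},\qquad\|\nabla E_{0,D,\mu}*f\|_{L^r}\leq K_r\mu^{-\frac12}\|f\|_{L^r},
\end{equation}
with $K_r$ independent of $D$ and $\mu$. We choose $K_r$ so that this also holds in dimension $N-1$.

The second one is the maximum principle. Call $v$ \emph{admissible} if it is bounded and continuous on $[0,T]\times\R^N$ and belongs to $W^{1,2}_{r,loc}((0,T]\times\R^N)$ for all $r<\infty$. If $v$ is admissible, $\nu\geq0$ and $h\geq0$ are bounded, and $\mc D_mv+\nu v\leq h(t)$ almost everywhere, then
\begin{equation}\label{maxpr}
v(t,x)\leq\sup_{x'}v_+(0,x')+\int_0^th(t')\,dt'.
\end{equation}
Together with Gr\"onwall's lemma, this gives the following \emph{comparison principle}. If $(v_i)$ is a uniformly bounded family of admissible functions such that, with bounded $\nu_i\geq0$ and some constant $K$,
\begin{equation}\label{comp}
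v_i(0)\leq0,\qquad\mc D_{m_i}v_i+\nu_iv_i\leq K\sup_{j,x'}(v_j)_+(t,x'),
\end{equation}
then $v_i\leq0$ for all $i$.

The next lemma is the familiar device of absorbing a drift by a concave change of the unknown.
\begin{lemma}\label{lemdrift}
Let $\psi$ be admissible, $0\leq\psi\leq B$, $\mu\geq0$, and $(\p_t+V\p_z-d(m)\Delta+\mu)\psi\geq X\geq0$. Then $\Psi=2\psi-\psi^2/(2B)$ satisfies $0\leq\Psi\leq2B$ and
$$
\mc D_m\Psi\geq X-\big(2\mu+C_0|\omega-Ve|^2\big)B.
$$
\end{lemma}
\begin{proof}
The derivative of $\psi\mapsto\Psi$ lies in $[1,2]$, and the second derivative equals $-1/B$. Hence
$$
\mc D_m\Psi\geq X-2\mu B-2|\omega-Ve||\nabla\psi|+d(m)B^{-1}|\nabla\psi|^2,
$$
and it remains to minimise over $|\nabla\psi|$.
\end{proof}

\subsection{The truncated problem}
For $n\geq1$, we look for a function $u=u_n$ that vanishes for $m>n$ and solves \eqref{eq} for $m\leq n$. Thus, clusters whose mass exceeds $n$ are removed. Since $\dv w=0$, the problem can be written as
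\begin{equation}\label{mild}
u=E^m*(\mr u\,\delta_0)-\nabla E^m*(wu)+E^m*(\mc Fu+\mc Cu),\qquad E^m:=E_{m^\alpha,d(m),0}.
\end{equation}
All coefficients are bounded for $m\leq n$. The contraction principle therefore gives a local solution that is bounded and continuous in $(t,x,m)$, $m\leq n$, and it is admissible for each $m$ by interior regularity. It is nonnegative, as one sees by replacing $u$ with $u_+$ in the gain terms and in $\Lambda_u$, and applying \eqref{maxpr} to $-u$.

The fragmentation gain is at most $C_n\sup_mu(t,x,m)$. Hence \eqref{Cineq} and the comparison principle give $u\leq e^{C_nt}\sup\mr u$, and the solution is global. The right-hand side of \eqref{eqa} is then bounded by $C_{n,T}\sup_mu(t,x,m)$ on $[0,T]$, and another comparison yields $u\leq C_{n,T}(1+|x|^2)^{-(N+1)/2}$. This justifies all integrations in $x$ below.

We introduce the density and the column density
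$$
\rho(t,x)=\int_0^\infty\bar m\,u\,dm,\qquad c(t,y)=\int_\R\rho(t,y,z)\,dz.
$$
For a locally bounded weight $\varphi$ we have, in the sense of distributions,
\begin{equation}\label{moment}
\p_t\int\varphi u\,dm+\dv\int\varphi\,\omega u\,dm-\Delta\int\varphi\,d\,u\,dm=Q_\varphi:=\int_0^n\varphi\,(\mc Fu+\mc Cu)\,dm.
\end{equation}
\begin{lemma}\label{lemQ}
There is $C$, independent of $n$ and $R$, such that $Q_m\leq0$, $Q_{\bar m}\leq C\rho$, and $Q_\varphi\leq C\br R^\gamma\rho$ for $\varphi=m\one_{m\leq R}$ and $\varphi=\bar m\one_{m\leq R}$. In particular,
\begin{equation}\label{L1}
\iint mu_n(t)\,dm\,dx\leq\iint m\mr u\,dm\,dx,\qquad\iint\bar mu_n(t)\,dm\,dx\leq e^{Ct}\iint\bar m\mr u\,dm\,dx.
\end{equation}
\end{lemma}
\begin{proof}
For all these weights, $\varphi(m)/m$ is nonnegative and nonincreasing. Hence $\varphi\one_{m\leq n}$ is subadditive, and the contribution of coagulation is nonpositive. Fragmentation contributes nothing to $Q_m$. For $\varphi=m\one_{m\leq R}$ it contributes
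\begin{equation}\label{downflux}
\int_R^\infty u(s)\int_0^Rm\,a(s)b(m,s)\,dm\,ds,
\end{equation}
which is at most $C\br R^\gamma\rho$. This follows from the second bound in \eqref{frag} if $\gamma>0$, and from $a\leq C_0$ if $\gamma=0$. Finally, $\bar m=m+(1-m)_+$, and the fragmentation gain at $m\leq1$ is at most $C\rho$. Integration of \eqref{moment} gives \eqref{L1}.
\end{proof}

\section{Estimates for the truncated model}\label{sect3}\label{sec3}
In this section, $T>0$ is fixed, $u=u_n$, and $Y\geq1$ is any number such that
\begin{equation}\label{Y}
\|u(t)\|_p\leq Y,\qquad0\leq t\leq T.
\end{equation}
Since $p\geq3$, we have $\rho\leq Y$. We also fix $r>N+2$ and put
$$
\sigma=\frac{N+2}{2r}<\frac12.
$$
Constants denoted by $C$ may depend on the coefficients and on $N,K_0,p,r,T$. They never depend on $n$ or $Y$, nor on the parameters $L,\mu,\kappa$ that appear below.

\subsection{The mass in vertical columns}
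\begin{lemma}\label{lemcol}
We have
\begin{equation}\label{col}
\|c\|_{L^r((0,T)\times\R^{N-1})}\leq C,\qquad\|\rho\|_{L^r((0,T)\times\R^N)}\leq CY^{\frac\alpha{p-2\alpha-2}}.
\end{equation}
\end{lemma}
\begin{proof}
By (A2), there are $0=M_0<M_1<\dots<M_J=\infty$ and $d_j\in[C_0^{-1},C_0]$ such that $|d-d_j|\leq\eta:=1/(2K_r)$ on $[M_{j-1},M_j)$. Put
$$
\rho_j=\int_0^{M_j}\bar mu\,dm,\qquad c_j=\int_\R\rho_j\,dz,
$$
so that $\rho_0=0$ and $\rho_J=\rho$. By \eqref{moment} and Lemma \ref{lemQ},
\begin{equation}\label{rhoj}
\p_t\rho_j-d_j\Delta\rho_j\leq\Delta G_j-\dv F_j+C\rho,
\end{equation}
where $G_j=\int_0^{M_j}(d-d_j)\bar mu\,dm$ and $F_j=\int_0^{M_j}\omega\bar mu\,dm$. Note that $|G_j|\leq\eta\rho_j+C_0\rho_{j-1}$.

We integrate \eqref{rhoj} with respect to $z$. This removes the vertical component of $F_j$, and with it the settling velocity, while the integral of the horizontal part is bounded by $C_0c$. Let $\|f\|=\|e^{-\mu t}f\|_{L^r}$ with $\mu\geq1$. Since $c_j\geq0$, the Duhamel formula and \eqref{maxreg} give
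$$
\|c_j\|\leq C+K_r\big(\eta\|c_j\|+C_0\|c_{j-1}\|\big)+C\mu^{-\frac12}\|c\|.
$$
As $K_r\eta=\frac12$, induction on $j$ yields $\|c\|\leq C+C\mu^{-1/2}\|c\|$. The first estimate follows by taking $\mu$ large.

For the second one, let $R=Y^{1/(p-2\alpha-2)}$. By \eqref{Y}, $\int_R^\infty m^{1+2\alpha}u\,dm\leq1$, and the Cauchy--Schwarz inequality gives
$$
|F_j|\leq(C_0+R^\alpha)\rho+\rho^{\frac12}\leq CR^\alpha\rho+\min\{1,\rho^{\frac12}\}.
$$
The last term is bounded in $L^r$ by \eqref{L1}. We add $\mu\rho_j$ to the left-hand side of \eqref{rhoj} and $\mu\rho$ to the right-hand side. The $L^r$ norm of the one-dimensional heat kernel is $Ct^{-(1-1/r)/2}$, so Young's inequality gives $\|E_{0,d_j,\mu}*\rho\|_{L^r}\leq C\mu^{-1/2}\|c\|_{L^r}$. Therefore
$$
\|\rho_j\|_{L^r}\leq C+K_r\big(\eta\|\rho_j\|_{L^r}+C_0\|\rho_{j-1}\|_{L^r}\big)+C\mu^{-\frac12}R^\alpha\|\rho\|_{L^r}+C\mu^{\frac12}.
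$$
We use induction again, and choose $\mu$ to be a large multiple of $R^{2\alpha}$. This gives $\|\rho\|_{L^r}\leq CR^\alpha$.
\end{proof}

\subsection{Potentials}
We need small functions $\Psi$ for which $\mc D_m\Psi$ dominates the density of collision partners. They must also vary slowly with $m$, since a cluster changes its mass many times on its way. All functions $\Psi$ below are admissible for each $m$ and continuously differentiable in $m$. The first construction uses diffusion only.

\begin{lemma}\label{lemP1}
Let $\mu\geq1$. There is a function $\Psi(t,x,m)$, $m\geq0$, such that
$$
0\leq\Psi\leq B,\qquad\br m|\p_m\Psi|\leq B,\qquad\mc D_m\Psi\geq\rho-C\big(\mu+\br m^{2\alpha}\big)B,
$$
where one can take either $B=C$ or $B=C\mu^{\sigma-1}Y^{\alpha/(p-2\alpha-2)}$.
\end{lemma}
\begin{proof}
Let $D\in[C_0^{-1},2C_0]$. We bound the vertical factor of the heat kernel by $Ct^{-1/2}$ and use H\"older's inequality in $(t,y)$. Alternatively, we use H\"older's inequality in $(t,x)$. With $1/r+1/r'=1$, this gives, respectively,
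\begin{align*}
E_{0,D,\mu}*\rho&\leq C\big\|t^{-\frac12-\frac{N-1}{2r}}\big\|_{L^{r'}(0,T)}\|c\|_{L^r}\leq C,\\
E_{0,D,\mu}*\rho&\leq C\big\|e^{-\mu t}t^{-\frac N{2r}}\big\|_{L^{r'}(0,\infty)}\|\rho\|_{L^r}\leq C\mu^{\sigma-1}Y^{\frac\alpha{p-2\alpha-2}}.
\end{align*}
Put $\psi=E_{0,d(m),\mu}*\rho$. By \eqref{gauss} and (A2), $\br m|\p_m\psi|\leq CE_{0,2d(m),\mu}*\rho$. It remains to apply Lemma \ref{lemdrift} with $V=0$ and $X=\rho$.
\end{proof}

The second construction uses settling, and it is the core of the paper. For $L\geq1$, let
$$
I_L=\left[L,\tfrac32L\right],\qquad\rho^L=\int_0^{3L/4}s\,u(s)\,ds.
$$
Thus, $\rho^L$ accounts for all partners $s\leq m/2$ of a cluster of mass $m\in I_L$.

\begin{lemma}\label{lemP2}
Let $\alpha>0$ and $L\geq1$. There is a function $\Psi(t,x,m)$, $m\in I_L$, such that
\begin{equation}\label{pot}
0\leq\Psi\leq B,\qquad L|\p_m\Psi|\leq B,\qquad\mc D_m\Psi\geq\rho^L-CL^\gamma B,
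\end{equation}
with $B=CL^{-\alpha}(L^{2\alpha}Y)^\sigma$.
\end{lemma}
\begin{proof}
We treat $V\in[L^\alpha,(3L/2)^\alpha]$ and $D\in[C_0^{-1},2C_0]$ as independent parameters, and set
$$
\mu=L^\gamma,\qquad\tau=(L^{2\alpha}Y)^{-1}\leq1,\qquad\mc L=\p_t+V\p_z-D\Delta+\mu.
$$
The rate at which a cluster falling with speed $V$ overtakes mass is
$$
X=\int_0^{3L/4}(V-s^\alpha)s\,u(s)\,ds.
$$
With $c_\alpha=1-(3/4)^\alpha>0$, it satisfies
\begin{equation}\label{Xb}
c_\alpha L^\alpha\rho^L\leq X\leq CL^\alpha Y.
\end{equation}

\emph{Step 1. The mass lying below a point.} For a function $g$ of $(t,x,s)$, put
$$
\mc I[g](t,y,z)=\int_z^\infty\int_0^{3L/4}s\,(gu)(t,y,z',s)\,ds\,dz',
$$
and define $\Phi=\mc I[1]$, $G=\mc I[d-D]$ and $F=\mc I[w]$. Then
\begin{equation}\label{PGF}
|\Phi|+|G|+|F|\leq Cc,\qquad|\p_z\Phi|+|\p_zG|+|\p_zF|\leq C\rho^L.
\end{equation}
We integrate \eqref{moment}, with $\varphi=s\one_{s\leq3L/4}$, over $(z,\infty)$ and use $\p_z\Phi=-\rho^L$. The result is
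$$
\mc L\Phi=-X+\Delta G-\dv F+\mu\Phi+\int_z^\infty Q_\varphi\,dz'+\Phi(0)\delta_0.
$$
By Lemma \ref{lemQ}, there are constants $C_1$ and $c_*=\sup_yc(0,y)\leq C$ such that
$$
H:=C_1\mu c-\mu\Phi-\int_z^\infty Q_\varphi\,dz'+\big(c_*-\Phi(0)\big)\delta_0\geq0.
$$
With this notation,
\begin{equation}\label{XH}
X+H=-\mc L\Phi+\Delta G-\dv F+C_1\mu c+c_*\delta_0.
\end{equation}

\emph{Step 2. Definition and size of the potential.} We split $E=E_{V,D,\mu}$ into $E_1=e^{-t/\tau}E$ and $E_2=(1-e^{-t/\tau})E$, so that $\mc LE_2=\tau^{-1}E_1$. Define
$$
\psi_{V,D}=E*X+E_2*H.
$$
This function vanishes at $t=0$, and $\mc L\psi_{V,D}=X+\tau^{-1}E_1*H$ is bounded. Hence it is admissible, and
\begin{equation}\label{psiineq}
\mc L\psi_{V,D}\geq X,\qquad\psi_{V,D}\geq E*X\geq0.
\end{equation}
Since $\psi_{V,D}=E_1*X+E_2*(X+H)$, identity \eqref{XH} yields
\begin{equation}\label{psi}
\psi_{V,D}=E_1*X-\tau^{-1}E_1*\Phi+\Delta E_2*G-\nabla E_2*F+C_1\mu E_2*c+c_*(1-e^{-t/\tau})e^{-\mu t}.
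\end{equation}
By \eqref{Xb}, the first term is at most $C\tau L^\alpha Y\leq C$, and the last one is at most $c_*$. By \eqref{gauss} and $1-e^{-t/\tau}\leq\min\{1,t/\tau\}$, each of the kernels $\tau^{-1}E_1$, $\Delta E_2$, $\nabla E_2$ and $\mu E_2$ is bounded on $(0,T)$ by $C(t+\tau)^{-1}E_{V,2D,0}$. These kernels act on functions bounded by $Cc(t,y)$, so we can integrate out the vertical variable. Each of the four remaining terms is thus at most
$$
C\big\|(t+\tau)^{-1}t^{-\frac{N-1}{2r}}\big\|_{L^{r'}(0,\infty)}\|c\|_{L^r}\leq C\tau^{-\frac{N+1}{2r}}\leq C\tau^{-\sigma}.
$$
Hence, by \eqref{Xb} and \eqref{psiineq}, for all values of the parameters,
\begin{equation}\label{kato}
\psi_{V,D}\leq C\tau^{-\sigma},\qquad E_{V,D,\mu}*\rho^L\leq CL^{-\alpha}\tau^{-\sigma}.
\end{equation}

\emph{Step 3. Dependence on the parameters.} Let now $D\leq C_0$. Differentiation of \eqref{psi} with respect to $D$ applies the operator $t\Delta$ to each kernel, which preserves the bounds used in Step 2. It also produces the term $-\Delta E_2*\Phi$, since $\p_DG=-\Phi$, and this term is estimated in the same way. So
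\begin{equation}\label{dD}
|\p_D\psi_{V,D}|\leq C\tau^{-\sigma}.
\end{equation}
Differentiation with respect to $V$ applies $-t\p_z$ to the kernels, and $\p_VX=\rho^L$. Here we need to gain the factor $L^{-\alpha}$. To this end, we move $\p_z$ onto $\Phi$, $G$ and $F$, and note that $\p_zc=0$. This gives
$$
\p_V\psi_{V,D}=E_1*\rho^L-(t\p_zE_1)*X+(\tau^{-1}tE_1)*\p_z\Phi-(t\Delta E_2)*\p_zG+(t\nabla E_2)*\p_zF.
$$
The second term is bounded by $C\tau^{3/2}L^\alpha Y\leq CL^{-\alpha}$. The kernels in the other four terms are bounded by $CE_{V,2D,\mu}$, and by \eqref{PGF} they act on functions bounded by $C\rho^L$. The second estimate in \eqref{kato}, with $2D$ in place of $D$, therefore gives
\begin{equation}\label{dV}
|\p_V\psi_{V,D}|\leq CL^{-\alpha}\tau^{-\sigma}.
\end{equation}

\emph{Step 4. Conclusion.} Let $\psi=\psi_{m^\alpha,d(m)}$ for $m\in I_L$. By \eqref{kato}--\eqref{dV} and (A2), we have $\psi+L|\p_m\psi|\leq C\tau^{-\sigma}$. We apply Lemma \ref{lemdrift} with $V=m^\alpha$, so that $|\omega-Ve|\leq C_0$, and divide the resulting function by $c_\alpha L^\alpha$. In view of \eqref{Xb}, this proves \eqref{pot}.
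\end{proof}

The two lemmas combine as follows. Put
$$
p^*=p+2\alpha+\gamma+1.
$$
\begin{proposition}\label{proppot}
Let \eqref{range} hold. There is $p_1=p_1(\alpha,\gamma,\lambda)$ such that for each $p\geq p_1$ one can find $\vartheta>0$ and $\delta\in[0,1/p^*)$ with the following property. For every $L\geq1$, there are $\Psi$ and $B$ that satisfy \eqref{pot} for $m\in I_L$, and
\begin{equation}\label{small}
L^{\lambda-1}B\leq C\left(Y^\delta/L\right)^\vartheta.
\end{equation}
\end{proposition}
\begin{proof}
If $\gamma<2\alpha$, then \eqref{range} reads $\lambda<1+\alpha$. Lemma \ref{lemP2} gives \eqref{small} with $\vartheta=1+\alpha-\lambda-2\alpha\sigma$ and $\delta=\sigma/\vartheta$. It suffices to take $r$ large.

If $\gamma\geq2\alpha$, then \eqref{range} reads $\alpha<1+\gamma-\lambda$. We use Lemma \ref{lemP1} with $\mu=L^\gamma$ and the second choice of $B$. As $\rho\geq\rho^L$ and $\br m^{2\alpha}\leq CL^\gamma$ on $I_L$, we get \eqref{pot}, and \eqref{small} holds with
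$$
\vartheta=1+\gamma-\lambda-\gamma\sigma,\qquad\delta=\frac\alpha{(p-2\alpha-2)\vartheta}.
$$
We take $r$ so large that $\vartheta\geq(\alpha+1+\gamma-\lambda)/2>\alpha$. Then $\delta p^*<1$ for all large $p$.
\end{proof}

\subsection{Small clusters}
The next estimate deteriorates with the mass, but it does not involve $Y$.
\begin{lemma}\label{lemsmall}
For $L\geq1$ and $m\leq L$, we have $u(t,x,m)\leq CL^{2\alpha+\gamma+1}$.
\end{lemma}
\begin{proof}
By \eqref{frag}, the fragmentation gain at $m\leq L$ is at most $C_1L^\gamma\rho$. Let $\Psi$ be given by Lemma \ref{lemP1} with $\mu=1$ and $B=C$, and put
$$
W=\sup\mr u+C_1L^\gamma\big(\Psi+Bm+C_2L^{2\alpha}t\big).
$$
This function is nondecreasing in $m$. If $C_2$ is large enough, then $\mc D_mW\geq C_1L^\gamma\rho$ for $m\leq L$. By \eqref{Cineq}, the difference $v=u-W$ satisfies
$$
\mc D_mv(m)\leq\int_0^{m/2}k(m,s)u(s)\big(v(m-s)-v(m)\big)\,ds,\qquad m\leq\min\{L,n\}.
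$$
The comparison principle \eqref{comp} gives $u\leq W$.
\end{proof}

\subsection{Large clusters}
We state the estimate for large clusters in a linear form, so that it applies both to $u$ and to the difference of two solutions.

\begin{proposition}\label{proplarge}
Let \eqref{range} hold, and let $p\geq p_1$, $q\geq2+12C_0^2$, $\kappa\geq1$, $K\geq0$ and $Z>0$. Suppose that a measurable function $v$ satisfies
$$
\|v(t)\|_q\leq Ze^{\kappa t},\qquad0\leq t\leq T,
$$
and that for each $m\leq n$ it is admissible and
\begin{equation}\label{lin}
\begin{split}
\big|\mc D_mv+(a+\Lambda_u)v\big|(m)\leq{}&\int_0^{m/2}k(m,s)u(s)|v(m-s)|\,ds\\
&+\int_m^\infty a(s)b(m,s)|v(s)|\,ds+KZe^{\kappa t}\br m^{-q-1}.
\end{split}
\end{equation}
Then there is $C_*\geq2$, depending only on $q$ and on the same quantities as $C$, such that
$$
e^{-\kappa t}\br m^q|v(t,x,m)|\leq\|v(0)\|_q+\frac Z2\qquad\text{for}\quad L_*:=C_*(Y^\delta+K)\leq m\leq n.
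$$
\end{proposition}
\begin{proof}
Fix $m_0\in[L_*,n]$ and let $L=2m_0/3\geq1$, so that $I_L=[L,m_0]$. Let $\Psi$ and $B$ be as in Proposition \ref{proppot}, and put $\chi(m)=2(m_0-m)/L$. Then $\chi(L)=1$ and $\chi(m_0)=0$. We extend $\chi$ and $\Psi$ to $m\in[L/2,L]$ by their values at $m=L$, and define
$$
W=e^{\kappa t}\br m^{-q}h,\qquad h=\|v(0)\|_q+Z\left(\tfrac14+\chi+\theta\Psi\right).
$$
The number $\theta$ will be chosen below, and it will satisfy
\begin{equation}\label{thB}
\theta B\leq\tfrac14.
\end{equation}
We have $|v|\leq W$ at $t=0$, and also for $m\in[L/2,L]$. Further, $Z/4\leq h\leq5Z/2$, and $h$ is Lipschitz in $m$ with constant $3Z/L$.

Let $m\in I_L$ and write $A=Ze^{\kappa t}\br m^{-q}$. For $s\leq m/2$, the bounds on $h$ give
$$
W(m-s)-W(m)\leq C_qA\frac sL,
$$
where $C_q$ depends only on $q$. Since $k(m,s)\leq C_0(4L)^\lambda$, the choice $\theta=C_qC_04^\lambda L^{\lambda-1}$ yields
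\begin{equation}\label{e1}
\int_0^{m/2}k(m,s)u(s)W(m-s)\,ds\leq\Lambda_u(m)W(m)+\theta\rho^LA.
\end{equation}
By \eqref{frag},
\begin{equation}\label{e2}
\int_m^\infty a(s)b(m,s)|v(s)|\,ds\leq\frac{C_0}{q-2}\br m^\gamma A\leq\frac{\br m^\gamma}{12C_0}A.
\end{equation}
On the other hand, \eqref{pot} and $\kappa+a(m)\geq\br m^\gamma/C_0$ give
\begin{equation}\label{e3}
\mc D_mW+aW\geq\left(\frac{\br m^\gamma}{4C_0}+\theta\rho^L-C\theta B\br m^\gamma\right)A.
\end{equation}
By \eqref{small}, we can take $C_*$ so large that \eqref{thB} holds and that both $C\theta B$ and $K/L$ are at most $1/(12C_0)$. Then \eqref{lin} and \eqref{e1}--\eqref{e3} imply, for both signs,
$$
\mc D_m(\pm v-W)+(a+\Lambda_u)(\pm v-W)\leq\int_0^{m/2}k(m,s)u(s)\big(|v|-W\big)(m-s)\,ds.
$$
The integrand is nonpositive when $m-s\leq L$. Hence \eqref{comp} applies to the family $\pm v(m)-W(m)$, $m\in I_L$, and $|v|\leq W$ on $I_L$. At $m=m_0$, we have $h\leq\|v(0)\|_q+Z/2$, which is the assertion.
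\end{proof}

\section{Solvability of the transport--fragmentation--coagulation equation}\label{sec4}
\subsection{Global classical solutions}
\begin{theorem}\label{MT}
Let $N\geq2$, let (A1)--(A4) be satisfied, and let
$$
\lambda<1+\max\{\alpha,\gamma-\alpha\}.
$$
There is $p_0=p_0(\alpha,\gamma,\lambda,C_0)$ such that the following holds for each $p\geq p_0$ and each continuous $\mr u$ satisfying \eqref{data}.
\begin{description}
\item[a)] There is a function $u$, defined for all $t\geq0$, that is a classical solution to \eqref{eq} of order $p$ on every interval $[0,T]$.
\item[b)] If $\tilde u$ is any classical solution to \eqref{eqa} of order $p$ on $[0,T]$, and $q=p-\lambda-1$, then
$$
\sup_{t\leq T}\|u(t)-\tilde u(t)\|_q\leq C\|\mr u-\tilde u(0)\|_q,
$$
where $C$ depends also on $\sup_{t\leq T}\|\tilde u(t)\|_p$. In particular, $u$ is unique.
\item[c)] For all $t\geq0$,
$$
\int_{\R^N}\int_0^\infty mu(t,x,m)\,dm\,dx=\int_{\R^N}\int_0^\infty m\mr u(x,m)\,dm\,dx.
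$$
\end{description}
\end{theorem}
\begin{proof}
Take $p_0=\max\{p_1,\ 2\lambda+2\alpha+\gamma+12C_0^2+4\}$ and fix $T>0$.

\emph{Step 1. A uniform bound.} We may assume that $u_n\neq0$. Let
$$
Z=\sup_{t\leq T}e^{-t}\|u_n(t)\|_p<\infty,\qquad Y=1+e^TZ.
$$
By \eqref{mono}, $v=u_n$ satisfies \eqref{lin} with $K=0$. We apply Proposition \ref{proplarge}, with $q=p$ and $\kappa=1$, for $m\geq L_*=C_*Y^\delta$, and Lemma \ref{lemsmall} for $m\leq L_*$. This gives
$$
Z\leq\|\mr u\|_p+\frac Z2+CY^{\delta p^*}.
$$
Since $\delta p^*<1$, it follows that
\begin{equation}\label{unif}
\sup_n\sup_{t\leq T}\|u_n(t)\|_p\leq C.
\end{equation}

\emph{Step 2. Stability.} Let $\tilde u$ be either $u_{n'}$ with $n'\geq n$, or a classical solution of order $p$. Let $Y\geq1$ be a bound for $\|u_n(t)\|_p$ and $\|\tilde u(t)\|_p$ on $[0,T]$, independent of $n$ and $n'$. In this step, the constants may depend on $Y$. For $m\leq n$, the difference $v=u_n-\tilde u$ satisfies
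\begin{equation}\label{diff}
\begin{split}
\big(\mc D_mv+(a+\Lambda_{u_n})v\big)(m)={}&\int_0^{m/2}k(m-s,s)u_n(s)v(m-s)\,ds+\int_m^\infty a(s)b(m,s)v(s)\,ds\\
&+\int_0^{m/2}k(m-s,s)\tilde u(m-s)v(s)\,ds-\tilde u(m)\Lambda_v(m).
\end{split}
\end{equation}
Let $q=p-\lambda-1$ and $Z=\sup_{t\leq T}e^{-\kappa t}\|v(t)\|_q$, where $\kappa\geq1$ is to be chosen. Since $q>\lambda+1$, the second line of \eqref{diff} is bounded by
$$
CZe^{\kappa t}\br m^{\lambda-p}=CZe^{\kappa t}\br m^{-q-1}.
$$
Thus, Proposition \ref{proplarge} applies, with $L_*$ independent of $n$ and $\kappa$.

For $m\leq\min\{L_*,n\}$, \eqref{diff} gives $|\mc D_mv|\leq CZe^{\kappa t}$. Hence, by \eqref{maxpr},
$$
e^{-\kappa t}\br m^q|v|\leq\|v(0)\|_q+CZ/\kappa,
$$
and we fix $\kappa$ so that $C/\kappa\leq\frac12$. For $m>n$, we have $\br m^q|v|\leq Y/n$. Altogether, $Z\leq\|v(0)\|_q+Z/2+Y/n$, and therefore
\begin{equation}\label{stab}
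\sup_{t\leq T}\|u_n(t)-\tilde u(t)\|_q\leq C\left(\|v(0)\|_q+\frac1n\right).
\end{equation}

\emph{Step 3. Passage to the limit.} If $\tilde u=u_{n'}$, then $\|v(0)\|_q\leq K_0/n$. By \eqref{stab}, $(u_n)$ converges in the norm $\sup_{t\leq T}\|\cdot\|_q$ for every $T$. The limit $u$ is nonnegative and continuous, it inherits \eqref{L1} and \eqref{unif}, and it satisfies \eqref{mild} by dominated convergence. Letting $n\to\infty$ in \eqref{stab} proves b).

\emph{Step 4. Regularity.} By \eqref{unif}, $|\mc Fu+\mc Cu|\leq C\br m^{\lambda+\gamma-p}$. In the frame moving with the velocity $m^\alpha e$, the coefficients of $\mc D_m$ are bounded uniformly in $m$, and we apply there the interior $W^{1,2}_r$ estimates. Returning to the original frame, we find that for $t\geq t_0>0$ the function $u(\cdot,\cdot,m)$ is $\frac12$-H\"older continuous in $(t,x)$, with constant $C(t_0)\br m^{\alpha+\lambda+\gamma-p}$. Since $p>2\lambda+\alpha+\gamma+2$, these bounds can be integrated against the kernels. Hence $\mc Fu+\mc Cu$ is locally H\"older continuous in $(t,x)$ for each $m$, and the Schauder estimates complete the proof of a).

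\emph{Step 5. Conservation of mass.} By \eqref{L1}, the total mass does not exceed its initial value. Let $R\geq1$. By \eqref{frag}, \eqref{L1} and \eqref{unif}, all gain and loss terms are integrable over $(0,T)\times\R^N\times(0,R)$, so we can integrate \eqref{mild} against $m\one_{m\leq R}$. The contribution \eqref{downflux} of fragmentation is nonnegative. Hence
$$
\iint_{m\leq R}mu(t)\,dm\,dx\geq\iint_{m\leq R}m\mr u\,dm\,dx-\int_0^t\!\int_{\R^N}\iint_{m\leq R<m+s}mk(m,s)u(m)u(s)\,ds\,dm\,dx\,dt'.
$$
In the inner double integral, if $s\geq m$, then $s>R/2$. If $s<m$, then $m$ ranges over a subinterval of $[R/2,R]$ of length at most $s$. In both cases, \eqref{unif} bounds the corresponding part by $CR^{\lambda+1-p}\int su(s)\,ds$. Letting $R\to\infty$, we obtain c).
\end{proof}

\begin{remark}\label{remx}
The coefficients $a$, $b$ and $k$ are used only pointwise in $(t,x)$, except in Step 4. Hence, the theorem remains valid if they depend continuously on $(t,x)$, provided that (A3) and (A4) hold uniformly, and that the Lipschitz constants of $a$, $ab$ and $k$ with respect to $(t,x)$ obey the same upper bounds as these functions.
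\end{remark}

\subsection{Optimality of the growth condition}\label{secNE}
The next result is a spatially localised form of instantaneous gelation, \cite{CdC,vD}. Above the threshold, a sufficiently large cluster grows to infinite size before it can break up or leave a given ball.

\begin{theorem}\label{NE}
Let (A1)--(A4) be satisfied with $\lambda>1+\max\{\alpha,\gamma\}$. Assume that $k(m,s)>0$ for all positive $m\neq s$, and that for each compact interval $I\subset(0,\infty)$,
\begin{equation}\label{lower}
\liminf_{m\to\infty}\ \inf_{s\in I}m^{-\lambda}k(m,s)>0.
\end{equation}
If $\mr u\neq0$, then \eqref{eq} has no classical solution of order $p>\lambda+2$ on any interval $[0,T]$.
\end{theorem}
\begin{proof}
Suppose that $u$ is such a solution. Let $\Sigma$ be the set of all $m>0$ such that $u(\cdot,\cdot,m)>0$ on $(0,T]\times\R^N$. By the strong maximum principle, $\Sigma$ contains a nondegenerate compact interval $I$. If $m\in\Sigma$, $s\in I$ and $s\neq m$, then the coagulation gain at $m+s$ is positive for all $t>0$ and all $x$, so $m+s\in\Sigma$. Thus, $\Sigma$ is unbounded.

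Let $\beta=\max\{\alpha,\gamma\}$ and $\varepsilon=\lambda-1-\beta>0$. For $T/2\leq t\leq T$ and a large constant $A\geq1$, put
$$
\xi(t,x,m)=\frac{2(T-t)}T-|x|^2-Am^{-\varepsilon},\qquad\psi=\xi_+^3.
$$
Then $0\leq\psi\leq1$, $\psi$ is nondecreasing in $m$, and it is supported in $\{|x|\leq1,\ m\geq A^{1/\varepsilon}\}$. We test \eqref{eqa} with $m\psi$, noting that all integrals converge absolutely because $p>\lambda+2$. We use the symmetry of $k$ and discard the fragmentation gain. This gives
$$
\frac d{dt}\iint m\psi u\,dm\,dx\geq\iint mu\,\mc G\,dm\,dx,
$$
where
$$
\mc G=\p_t\psi+\omega\cdot\nabla\psi+d\Delta\psi-a\psi+\int_0^\infty k(m,s)u(s)\big(\psi(m+s)-\psi(m)\big)\,ds.
$$
The function $u$ has a positive minimum on $[T/2,T]\times\{|x|\leq1\}\times I$. We keep only $s\in I$ in the last integral, and use \eqref{lower} and the convexity of $\xi\mapsto\xi_+^3$. For all large $A$, we obtain
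$$
\mc G\geq3\xi_+^2\left(c_1Am^{\lambda-1-\varepsilon}-c_2m^\beta\right)=3\xi_+^2m^\beta(c_1A-c_2),
$$
with $c_1,c_2>0$ independent of $A$. Hence $\iint m\psi u\,dm\,dx$ is nondecreasing in $t$ if $A$ is large. This integral vanishes at $t=T$. At $t=T/2$, however, it is positive, since $\Sigma$ is unbounded. This contradiction ends the proof.
\end{proof}

For $k=m^\lambda+s^\lambda$, both theorems apply in their respective ranges. They meet at $\lambda=1+\alpha$ if $\gamma\leq\alpha$, and at $\lambda=1+\gamma$ if $\alpha=0$.

\subsection{Applications}
\begin{example}[The general dynamic equation]
Let $N=3$, and let $\varrho(m)=(m_{\min}+m)^{1/3}$, with $m_{\min}>0$, be the radius of a cluster. Take the Stokes exponent $\alpha=2/3$, any wind $w$ as in (A1), and the diffusivity $d=d_e+d_B/\varrho$, where $d_e>0$ is the eddy diffusivity and $d_B\geq0$. Writing $\varrho=\varrho(m)$ and $\varrho'=\varrho(s)$, consider the sum of the Brownian, shear and gravitational kernels, \cite{Fr},
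$$
k=k_1(\varrho+\varrho')\left(\frac1\varrho+\frac1{\varrho'}\right)+k_2(\varrho+\varrho')^3+k_3(\varrho+\varrho')^2\left|m^{\frac23}-s^{\frac23}\right|,\qquad k_1,k_2,k_3\geq0.
$$
Each term is nondecreasing in $m$ for $m\geq s$, so \eqref{mono} holds. Moreover, $\lambda=4/3<5/3=1+\alpha$. By Theorem \ref{MT}, the problem has unique global mass-conserving classical solutions for arbitrarily large data, either without fragmentation or with any fragmentation satisfying (A3). By Remark \ref{remx}, $k_2$ may depend on the local shear rate.
\end{example}

\begin{example}[Strong fragmentation]
For any $\gamma\geq0$, the functions
$$
a(m)=m\br m^{\gamma-1},\qquad b(m,s)=(\nu+2)\frac{m^\nu}{s^{\nu+1}},\qquad\nu\geq\max\{0,\gamma-2\},
$$
satisfy (A3), because $m/s\leq\br m/\br s$ for $m\leq s$. Let $\alpha=0$, so that, up to a constant drift, $\omega$ is an arbitrary bounded mass-dependent incompressible field as in (A1). Theorem \ref{MT} then gives global classical solutions in every dimension $N\geq2$ for
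$$
k=m^{\lambda_1}s^{\lambda_2}+m^{\lambda_2}s^{\lambda_1},\qquad\lambda_1,\lambda_2\geq0,\quad\lambda_1+\lambda_2<1+\gamma.
$$
The last inequality is the strong fragmentation condition of the homogeneous theory, \cite{ELMP}.
\end{example}

\section{Conclusion}
We have shown that the fragmentation--coagulation equation with mass-dependent advection and diffusion is globally well posed for large data in all dimensions $N\geq2$, with superlinear coagulation kernels in the range \eqref{range}. For the class of coefficients considered here, this answers the questions of global solvability and of mass-dependent transport raised in \cite{BM}. The range is optimal, up to its endpoint, when $\gamma\leq\alpha$ or $\alpha=0$.

Several cases are not covered. For $0<\alpha<\gamma$, our theorems leave a gap between $1+\max\{\alpha,\gamma-\alpha\}$ and $1+\gamma$, and we have not treated the endpoint exponents. The proof of Lemma \ref{lemcol} uses the fact that $d$ is independent of $x$ and has a positive limit at infinity. Thus, we make no claim about pure advection, about diffusion that vanishes for large clusters, or about bounded domains.

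\end{document}
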